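# Exact symbol classes for commutators on localized Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a Calderón–Zygmund operator adapted to an admissible function $\rho$. Bui, Duong and Ky proved that $[b,T]$ is bounded on $H^1_\rho$ if $b\in \mathrm{BMO}^{\log}_{\rho,\theta}$, $\theta$ is small and $T^*1\in\mathrm{BMO}^{\log}_\rho$. We remove the restrictions on $\theta$ and on $T^*1$, and obtain a two-sided estimate with an explicit weight built from $T^*1$. On length spaces this determines all locally integrable $b$ whose commutator with a single non-degenerate operator is bounded. As applications we answer a question of Ky on Schrödinger Riesz transforms, and show that Laguerre Riesz transforms require a squared logarithm near the boundary.

## 1. Introduction

### 1.1. Setting

We use the setting of [BDK]. Thus $(X,d,\mu)$ is a space of homogeneous type with quasi-triangle constant $\kappa$, and for some $\eta\in(0,1]$,
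$$|d(x,z)-d(y,z)|\lesssim (d(x,z)+d(y,z))^{1-\eta}d(x,y)^\eta.\tag{1}$$
The function $\rho:X\to(0,\infty)$ is admissible:
$$\rho(y)\ge c_0^{-1}\rho(x)\,(1+d(x,y)/\rho(x))^{-k_0}.\tag{2}$$

Write $v(x,r)=\mu(B(x,r))$ and $\phi_B=1_B/\mu(B)$. Let $b_B$ be the mean of $b$ over $B$, and put $\mathrm{MO}(b,B)=|b-b_B|_B$. Call $B=B(x,r)$ *local* if $r\le\rho(x)$, and *critical* if $\rho(x)/4\le r\le\rho(x)$.

A *$q$-atom* is a function $a$ vanishing outside a local ball $B$, with $\|a\|_q\le\mu(B)^{-1/q'}$, and with $\int a=0$ unless $B$ is critical. The space $H=H^1_\rho$ consists of the $\ell^1$-sums of $\infty$-atoms, with the usual norm. Using $q$-atoms, $1<q<\infty$, gives an equivalent norm [YYZ, YZ]. Allowing $r=\rho(x)$ changes nothing, by the proof of Lemma 1 below.

The spaces $\mathrm{BMO}_{\rho,\theta}$ and $\mathrm{BMO}^{\log}_{\rho,\theta}$ are defined by
$$\|b\|_{(\theta)}=\sup_{B(x,r)}\frac{\mathrm{MO}(b,B)}{(1+r/\rho(x))^{\theta}},\qquad \|b\|_{\mathrm{BMO}^{\log}_{\rho,\theta}}=\sup_{B(x,r)}\frac{\log(e+\rho(x)/r)\,\mathrm{MO}(b,B)}{(1+r/\rho(x))^{\theta}}.$$
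We write $\mathrm{BMO}^{\log}_\rho$ when $\theta=0$.

A *CZ operator* means an $(s,\delta,\rho)$-Calderón–Zygmund operator, for some $1<s<\infty$ and $0<\delta\le1$. This is a bounded linear operator $T:L^s\to L^{s,\infty}$, given off the support by a kernel $K$, such that
$$\|K(\cdot,y)\|_{L^s(\Sigma)}\le C_M\,v(x,R)^{-1/s'}(1+R/\rho(x))^{-M}\quad\text{for all }M,\tag{K1}$$
$$\|K(\cdot,y)-K(\cdot,x)\|_{L^s(\Sigma)}\le C\,v(x,R)^{-1/s'}(d(x,y)/R)^\delta.\tag{K2}$$
Here $\Sigma=B(x,2\kappa R)\setminus B(x,R)$ and $d(x,y)\le R/(2\kappa)$. Condition (K2) is the form of smoothness used in the proofs of [BDK].

By standard theory $T$ is of weak type $(1,1)$ and bounded on $L^q$ for $1<q<s$. Hence $[b,T]f=bTf-T(bf)$ is defined for every $b\in L^1_{\rm loc}$ (integrable on balls) and $f\in L^\infty_c$ (bounded, with bounded support). Operator norms are computed on the dense subspace $L_c^\infty$ of $H$ and may be infinite. The function $g=T^*1$ is defined by $\int Tf=\int fg$ for $f\in L_c^\infty$; see §3. Implicit constants never depend on $b$ or on a ball.

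### 1.2. Previous results

On the classical space $H^1(\mathbb R)$, the commutator with the Hilbert transform maps into $L^1$ only for constant $b$ (Harboure, Segovia and Torrea [HST]). Bongioanni, Harboure and Salinas [BHS] introduced the symbol classes above for $L=-\Delta+V$ on $\mathbb R^d$.

Ky [K15] proved that, *if $b\in\bigcup_\theta\mathrm{BMO}_{\rho,\theta}$*, then the $d$ commutators $[b,\partial_jL^{-1/2}]$ are all bounded on $H^1_L$ exactly when $b\in\bigcup_\theta\mathrm{BMO}^{\log}_{\rho,\theta}$. He posed the open question of finding *all* $b$ for which they are bounded. For $\rho\equiv1$, sufficient conditions are in [HK, DL]. The Dirichlet Riesz transforms on a half-space, with $b\in\mathrm{BMO}$, are treated in [BDHK].

The most general results I know are those of Bui, Duong and Ky [BDK]. Let $i(\rho)$ be the infimum of the possible $k_0$ in (2), and assume $\theta<\delta/(i(\rho)+1)$. Their Theorems 1.3 and 1.4 say:

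* If $b\in\mathrm{BMO}^{\log}_{\rho,\theta}$ and $T^*1\in\mathrm{BMO}^{\log}_\rho$, then $[b,T]$ is bounded on $H$.
* Suppose that $T_1,\dots,T_n$ characterize $H$, so that $\|f\|_H\simeq\|f\|_1+\sum\|T_if\|_1$. If $b\in\mathrm{BMO}_{\rho,\theta}$ and every $[b,T_i]$ is bounded from $H$ to $L^1$, then $b\in\mathrm{BMO}^{\log}_{\rho,\theta}$.

Their Theorems 1.1 and 1.2, also for small $\theta$, give a weak-type bound and a characterization through a class of sublinear operators. On reverse doubling spaces, the hypothesis on $T^*1$ means that $T$ itself is bounded on $H$ [K25].

### 1.3. New results

For a ball $B=B(x,r)$ put
$$\ell(B)=1+\log^+\frac{v(x,\rho(x))}{v(x,r)}.$$
Always $\ell(B)\lesssim\log(e+\rho(x)/r)$, and the two are comparable under reverse doubling. For local $B$, with $g=T^*1$, put
$$w_T(B)=\|T\phi_B\|_1,\qquad W_T(B)=\ell(B)+\int_{B(x,\rho(x))}\frac{|g(y)-g_B|}{v(x,r+d(x,y))}\,d\mu(y).$$
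We shall see that $w_T\lesssim\ell\le W_T\lesssim\ell^2$. For any weight $w$ on balls let
$$[b]_w=\sup_{B\text{ local}}w(B)\,\mathrm{MO}(b,B).$$

**Theorem A.** *Let $T$ be any CZ operator, let $\theta\ge0$ be arbitrary, and let $b\in\mathrm{BMO}_{\rho,\theta}$. Then:*

1. $\|[b,T]\|_{H\to L^{1,\infty}}\lesssim\|b\|_{(\theta)}$;
2. $\|b\|_{(\theta)}+\|[b,T]\|_{H\to L^1}\simeq\|b\|_{(\theta)}+[b]_{w_T}$;
3. $\|b\|_{(\theta)}+[b]_\ell+\|[b,T]\|_{H\to H}\simeq\|b\|_{(\theta)}+[b]_{W_T}$.

Call a family $T_1,\dots,T_n$ of CZ operators *non-degenerate* if $\ell\lesssim1+\sum_iw_{T_i}$ on local balls. Every family characterizing $H$ is non-degenerate, since $\|\phi_B\|_H\simeq\ell(B)$ by Lemma 2. We show below that single Schrödinger and Laguerre Riesz transforms are non-degenerate too.

**Theorem B.** *Let $X$ be a length space with more than one point, and let $T_1,\dots,T_n$ be non-degenerate, $n\ge1$. Then for every $b\in L^1_{\rm loc}$,*
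$$\sum_i\|[b,T_i]\|_{H\to L^1}\simeq[b]_\ell,\qquad \sum_i\|[b,T_i]\|_{H\to H}\simeq\sum_i[b]_{W_{T_i}}.\tag{3}$$
*Moreover $[b]_\ell\simeq\|b\|_{\mathrm{BMO}^{\log}_{\rho,\theta}}$ for each $\theta\ge k_0+1$.*

*On an arbitrary $X$, (3) holds for all $\theta\ge0$ and $b\in\mathrm{BMO}_{\rho,\theta}$ after adding $\|b\|_{(\theta)}$ to each side.*

The next theorem gives the optimal replacement for the hypothesis on $T^*1$.

**Theorem C.** *For a CZ operator $T$ and $\theta\ge0$, the following are equivalent.*

* (a) *$[b,T]$ is bounded on $H$ whenever $\|b\|_{(\theta)}+[b]_\ell<\infty$.*
* (b) *$W_T\lesssim\ell$.*
* (c) *$|g_B-g_{B'}|\lesssim1$ for all $B=B(x,r)$ and $B'=B(x,r')$ with $r\le r'\le\rho(x)$ and $\ell(B)\le2\ell(B')$.*

*They hold, in particular, if $T^*1\in L^\infty+\mathrm{BMO}^{\log}_\rho$.*

**Theorem D.** *Let $\mathbb G$ be a stratified group of homogeneous dimension $D\ge3$, for example $\mathbb R^D$. Let $L=-\sum X_i^2+V$, where $0\le V\in \mathrm{RH}_{D/2}$ and $V\not\equiv0$, and let $\rho$ be its critical radius. Fix one index $j$ and put $R_j=X_jL^{-1/2}$. For every $b\in L^1_{\rm loc}$,*
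$$\|[b,R_j]\|_{H^1_L\to H^1_L}\simeq\|[b,R_j]\|_{H^1_L\to L^1}\simeq\sup_{r\le\rho(x)}\log\Big(e+\frac{\rho(x)}r\Big)\mathrm{MO}(b,B(x,r)).$$

This answers Ky's question: the set of all locally integrable symbols is $\mathrm{BMO}^{\log}_{\rho,k_0+1}$, and one Riesz transform detects it.

For the Laguerre Riesz transforms $\partial_jL_\alpha^{-1/2}$, [BDK] obtains boundedness into $L^1$. Boundedness on $H$ requires a strictly stronger condition.

**Theorem E.** *Let $X=(0,\infty)^n$ and $d\mu=x^\alpha dx$, with $\alpha\in(-1,\infty)^n$. Let*
$$L_\alpha=-\Delta-\sum_i\frac{\alpha_i}{x_i}\partial_i+|x|^2,\qquad \rho(x)=\tfrac18\min\{1,|x|^{-1}\}.$$
*Fix $j$ and put $T=\partial_jL_\alpha^{-1/2}$. For every $b\in L^1_{\rm loc}$ we have $\|[b,T]\|_{H\to L^1}\simeq[b]_\ell$ and*
$$\|[b,T]\|_{H\to H}\simeq\sup_{r\le\rho(x)}\Big[\log\Big(e+\frac{\rho(x)}r\Big)+\log^2\Big(e+\frac{\rho(x)}{r+x_j}\Big)\Big]\mathrm{MO}(b,B(x,r)).$$
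*For $b(x)=\log\log(e+1/|x|)$ the first norm is finite and the second is infinite.*

Finally, §8 extends [BDK, Theorem 1.2] to all $\theta$. It also shows that without reverse doubling one must use $\ell$ in place of $\log(e+\rho/r)$.

## 2. Preliminaries

Put $A=2\kappa$. For a ball $B$ let $B_j=A^jB$, $U_0=B_1$, and $U_j=B_{j+1}\setminus B_j$ for $j\ge1$. Applying (2) with the points in both orders gives
$$\rho(y)\lesssim\rho(x)+d(x,y),\qquad \rho(y)\simeq\rho(x)\ \text{ if }\ d(x,y)\lesssim\rho(x)+\rho(y).\tag{4}$$
Set
$$\|h\|_*=\sup_{P\text{ local}}\mathrm{MO}(h,P)+\sup_{P\text{ critical}}|h|_P.$$
For bounded $h$, the atomic decomposition gives
$$\Big|\int fh\Big|\le\|h\|_*\|f\|_H.\tag{5}$$

Given $b$ and a local ball $B$, choose a unimodular function $\sigma$ with $\sigma\cdot(b-b_B)=|b-b_B|$. Then
$$a_B=\tfrac12(\sigma-\sigma_B)\phi_B\ \text{ is an $\infty$-atom},\qquad\int a_B=0,\qquad\int ba_B=\tfrac12\mathrm{MO}(b,B).\tag{6}$$

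**Lemma 1.** *Let $1<p\le\infty$ and let $f\in L^p$ vanish outside $B=B(x,r)$. If $\int f=0$ or $r\ge\rho(x)/4$, then $f$ is a finite sum $\sum c_ia_i$ of $p$-atoms with $\sum|c_i|\lesssim\mu(B)^{1/p'}\|f\|_p$.*

*Proof.* If $r<\rho(x)/4$, then $f$ is a multiple of an atom. Otherwise $\rho\lesssim r$ on $B$ by (4), and $\inf_B\rho>0$ by (2). Vitali's lemma gives finitely many balls $P_i=B(y_i,\rho(y_i)/2)$, $y_i\in B$, that cover $B$ and have disjoint dilates $cP_i$. Thus $\sum\mu(P_i)\lesssim\mu(B)$. Split $f$ into disjointly supported pieces $f_i$ living in $P_i$, and apply Hölder's inequality to $\sum\mu(P_i)^{1/p'}\|f_i\|_p$. ∎

**The chain of a local ball.** For local $B=B(x,r)$ define $Q_k=B(x,r_k)$, $0\le k\le N$, as follows. Put $r_0=r$. If $r_k<\rho(x)$, let $r_{k+1}$ be the least $t\in\{Ar_k,A^2r_k,\dots\}$ with $t<\rho(x)$ and $v(x,t)\ge2\mu(Q_k)$. If there is no such $t$, put $r_{k+1}=\rho(x)$. Stop when $r_N=\rho(x)$.

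By doubling, $\mu(Q_{k+1})\lesssim\mu(Q_k)$ for $k<N$. For $k<N-1$ we have $\mu(Q_{k+1})\ge2\mu(Q_k)$ and $r_{k+1}\ge Ar_k$. Hence
$$\ell(Q_k)\simeq N+1-k.$$
Put $Y_0=Q_0$ and $Y_k=Q_k\setminus Q_{k-1}$. Then $\mu(Y_k)\ge\mu(Q_k)/2$ for $k<N$. Finally,
$$\phi_B=\sum_{k=0}^Nu_k,\qquad u_k=\phi_{Q_k}-\phi_{Q_{k+1}}\ (k<N),\qquad u_N=\phi_{Q_N},\tag{7}$$
and each $u_k$ is a bounded multiple of an $\infty$-atom.

**Lemma 2.** *For $f\in H$ we have $\sum_{k=0}^N|\int_{Q_k}f|\lesssim\|f\|_H$. Moreover $\|\phi_B\|_H\simeq\ell(B)$.*

*Proof.* By (5) it suffices to show $\|h\|_*\lesssim1$ for $h=\sum\varepsilon_k1_{Q_k}$ with $|\varepsilon_k|\le1$. Let $P=B(z,t)$.

If $d(z,x)\ge At$, then $d(\cdot,x)\simeq d(z,x)$ on $P$. So only boundedly many $1_{Q_k}$ are non-constant on $P$.

If $d(z,x)<At$, then $P\subset P'=B(x,3\kappa^2t)$ and $\mu(P')\simeq\mu(P)$. The non-constant terms have $Q_k\subset P'$, and their measures sum to $O(\mu(P'))$ by geometric growth.

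In both cases $\mathrm{MO}(h,P)\lesssim1$. If $P$ is critical and meets $Q_N$, then (4) gives $\mu(P)\simeq\mu(Q_N)\gtrsim\|h\|_1$, so $|h|_P\lesssim1$.

Taking $f=\phi_B$ gives $\|\phi_B\|_H\gtrsim N+1$, and (7) gives the reverse bound. ∎

For local $B$ and $1<p<\infty$ define the molecular norm
$$\|m\|_{B,p}=\sum_{j\ge0}(j+1)\,\mu(B_{j+1})^{1/p'}\|m\|_{L^p(U_j)}\ \ge\ \|m\|_1.$$

**Lemma 3.** *We have $\|m-(\int m)\phi_B\|_H\lesssim\|m\|_{B,p}$ and $\|m\|_H\lesssim\ell(B)\|m\|_{B,p}$.*

*Proof.* With $c_j=\int_{U_j}m$, write
$$m-\Big(\int m\Big)\phi_B=\sum_j(m1_{U_j}-c_j\phi_{B_{j+1}})+\sum_jc_j(\phi_{B_{j+1}}-\phi_B).$$
Lemma 1 bounds the first sum. By telescoping it also gives $\|\phi_{B_{j+1}}-\phi_B\|_H\lesssim j+1$, which bounds the second. The last claim follows from Lemma 2. ∎

The next lemma is of a known type [MSV, YZ]. We include a proof that needs no reverse doubling.

**Lemma 4.** *Let $1<q<\infty$. Every $f\in L^q$ with bounded support is a finite sum $\sum c_ia_i$ of $q$-atoms with $\sum|c_i|\lesssim\|f\|_H$.*

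*Proof.* Let $\|f\|_{\rm fin}$ be the infimum of $\sum|c_i|$ over finite decompositions. By Lemma 1, $\|\cdot\|_{\rm fin}\le C_P\|\cdot\|_q$ on $L^q(P)$ for every ball $P$. The Hahn–Banach theorem therefore gives $h\in L^{q'}_{\rm loc}$ with $\int fh=\|f\|_{\rm fin}$ and $|\int ah|\le1$ for all $q$-atoms $a$. Testing on atoms shows $\|h\|_*\lesssim1$.

The truncations $h^{(n)}=h\min\{1,n/|h|\}$ satisfy $\|h^{(n)}\|_*\le2\|h\|_*$. Apply (5) to them and let $n\to\infty$ by dominated convergence. ∎

For $b\in\mathrm{BMO}_{\rho,\theta}$ put
$$\beta(B)=\min\Big\{\|b\|_{(\theta)},\ \frac{\|b\|_{(\theta)}+[b]_\ell}{\ell(B)}\Big\},\qquad\theta'=(k_0+1)\theta.$$

**Lemma 5** (compare [BDK, §2]). *For local $B=B(x,r)$, $1\le u<\infty$ and $j\ge0$,*
$$\big((|b-b_B|^u)_{B_j}\big)^{1/u}\lesssim(j+1)^2(1+A^jr/\rho(x))^{\theta'}\beta(B).$$

*Proof.* Let $P=B(x,R)$. The local John–Nirenberg inequality bounds $((|b-b_P|^u)_P)^{1/u}$ by a constant times the supremum of $\mathrm{MO}(b,P')$ over $P'=B(z,t)$ with $d(z,x)+t\le CR$. Since $\ell=1$ on non-local balls,
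$$\mathrm{MO}(b,P')\le(1+t/\rho(z))^\theta\beta(P').$$
By (2), $1+t/\rho(z)\lesssim(1+R/\rho(x))^{k_0+1}$.

Also $\ell(P')\gtrsim\ell(P)$. This is trivial if $R>\rho(x)$. Otherwise it follows from $v(z,\rho(z))\simeq v(x,\rho(x))$ and $\mu(P')\lesssim\mu(P)$. Therefore
$$((|b-b_P|^u)_P)^{1/u}\lesssim(1+R/\rho(x))^{\theta'}\beta(P).$$
Doubling gives $\ell(B)\le\ell(B_i)+Ci$, so $\beta(B_i)\lesssim(i+1)\beta(B)$. Apply the last display to $P=B_0,\dots,B_j$ and telescope the means. ∎

## 3. Proof of Theorem A

**Lemma 6.** *Let $1<q<s$ and let $a$ be a $q$-atom on $B=B(x,r)$. For all $M\ge0$ and $j\ge0$,*
$$\mu(B_{j+1})^{1/q'}\|Ta\|_{L^q(U_j)}\le C_M\,A^{-j\delta/2}(1+A^jr/\rho(x))^{-M}.\tag{8}$$

*Proof.* For $j=0$ use boundedness on $L^q$. Let $j\ge1$. By Minkowski's and Hölder's inequalities and (K1), the left side is $O((1+A^jr/\rho(x))^{-M'})$ for every $M'$. This suffices if $B$ is critical. Otherwise $\int a=0$, and (K2) gives the second bound $O(A^{-j\delta})$. Take the geometric mean of the two. ∎

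In particular $\|Ta\|_1\le\|Ta\|_{B,q}\lesssim1$. By Lemma 1, $f\mapsto\int Tf$ is bounded on $L^q(P)$ for every ball $P$. So $g=T^*1$ exists in $L^{q'}_{\rm loc}$, and testing on atoms gives $\|g\|_*\lesssim1$. From (7) we get $w_T\lesssim\ell$.

**Proposition 7.** *Let $B$ be local, with chain $(Q_k)$, and put $g_k=g_{Q_k}$. Then*
$$\ell(B)+\|T\phi_B\|_H\ \simeq\ \ell(B)+\sum_{k=0}^N|g_0-g_k|\ \simeq\ W_T(B).\tag{9}$$

*Proof.* Put $g_{N+1}=0$ and $e_k=\int Tu_k=g_k-g_{k+1}$. Then $|e_k|\lesssim1$ and $|g_0|\lesssim\ell(B)$.

Apply Lemmas 3 and 6 on the ball $Q_{\min(k+1,N)}$. Since $\|u_k\|_H\lesssim1$, we obtain $\|Tu_k-e_k\phi_{Q_k}\|_H\lesssim1$. Consequently
$$\|T\phi_B-F\|_H\lesssim\ell(B),\qquad F=\sum_{k=0}^Ne_k\phi_{Q_k}=\sum_{k=0}^N(g_0-g_{k+1})u_k,$$
where the last equality is summation by parts. Thus $\|F\|_H\lesssim\sum_k|g_0-g_{k+1}|$.

Conversely, for $0\le i\le N$,
$$\int_{Q_i}F=\sum_{k\le i}e_k+\sum_{k>i}e_k\frac{\mu(Q_i)}{\mu(Q_k)}=g_0-g_{i+1}+O(1).$$
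Lemma 2 gives $\sum_i|g_0-g_{i+1}|\lesssim\|F\|_H+\ell(B)$. This proves the first equivalence.

For $y\in Y_k$ we have $v(x,r+d(x,y))\simeq\mu(Q_k)$. Since $\mathrm{MO}(g,Q_k)\lesssim1$,
$$\frac1{\mu(Q_k)}\int_{Y_k}|g-g_0|=\frac{\mu(Y_k)}{\mu(Q_k)}|g_k-g_0|+O(1).$$
The ratio lies in $[\frac12,1]$ for $k<N$, and $|g_N-g_0|\lesssim\ell(B)$. Summing over $k$ gives the second equivalence. ∎

Since $|g_0-g_k|\lesssim k$, it follows that $W_T\lesssim\ell^2$.

We now isolate the one term of the commutator that is not a molecule. The idea of isolating this term goes back to [HST].

**Lemma 8.** *Let $1<q<s$, let $a$ be a $q$-atom on $B$, and put $\lambda_a=\int(b-b_B)a$. Then*
$$[b,T]a=m_a-\lambda_aT\phi_B,\qquad\|m_a\|_1\lesssim\|b\|_{(\theta)},\qquad\|m_a\|_H\lesssim\|b\|_{(\theta)}+[b]_\ell.\tag{10}$$

*Proof.* Fix $1<p<q$. Use Hölder's inequality, Lemma 5 with $1/u=1/p-1/q$, and (8) with $M=\theta'$. This gives
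$$\mu(B)^{1/p'}\|(b-b_B)a\|_p+\|(b-b_B)Ta\|_{B,p}\lesssim\beta(B)\sum_{j\ge0}(j+1)^3A^{-j\delta/2}\lesssim\beta(B).\tag{11}$$
So $a'=(b-b_B)a-\lambda_a\phi_B$ is $O(\beta(B))$ times a $p$-atom. By Lemma 6, $\|Ta'\|_{B,p}\lesssim\beta(B)$. The identity in (10) holds with $m_a=(b-b_B)Ta-Ta'$, and $\|m_a\|_{B,p}\lesssim\beta(B)$. Lemma 3 and the definition of $\beta$ give both bounds. ∎

**Proof of Theorem A.** For part 1, let $f\in L_c^\infty$. Write $f=\sum c_ia_i$ as in Lemma 4, with $q<s$ and supporting balls $P_i$. Then
$$[b,T]f=\sum c_i(b-b_{P_i})Ta_i-T\Big(\sum c_i(b-b_{P_i})a_i\Big).$$
Now use (11) and the weak type $(1,1)$ of $T$.

For parts 2 and 3, first apply (10) to the atoms $a_B$ of (6), for which $\lambda_{a_B}=\frac12\mathrm{MO}(b,B)$. With (9), this bounds each right-hand side by the corresponding left-hand side.

Conversely, every $\infty$-atom $a$ on $B$ has $|\lambda_a|\le\mathrm{MO}(b,B)$. By (9) and (10),
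$$\|[b,T]a\|_1\lesssim\|b\|_{(\theta)}+[b]_{w_T},\qquad\|[b,T]a\|_H\lesssim\|b\|_{(\theta)}+[b]_{W_T}.$$
Let $f\in L_c^\infty$ and write $f=\sum c_ia_i$ with $\infty$-atoms and $\sum|c_i|\le2\|f\|_H$. The remainders of this series lie in $L_c^\infty$ and tend to $0$ in $H$. By part 1, $[b,T]f=\sum c_i[b,T]a_i$ with convergence in measure. Hence the bounds on atoms pass to $f$. Finally, $[b]_\ell\le[b]_{W_T}$. ∎

## 4. Proof of Theorem B

For $b\in\mathrm{BMO}_{\rho,\theta}$, non-degeneracy gives
$$\|b\|_{(\theta)}+[b]_\ell\simeq\|b\|_{(\theta)}+\sum_i[b]_{w_{T_i}}.$$
The assertion for arbitrary $X$ therefore follows from Theorem A and $\|\cdot\|_1\le\|\cdot\|_H$.

If $b$ is merely locally integrable, we have no control of $b$ outside $B$. We eliminate those values by comparing the commutator on two test functions.

**Proposition 9.** *For any $X$, any CZ operator $T$, any $b\in L^1_{\rm loc}$ and any local ball $B$,*
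$$\mathrm{MO}(b,B)\,\big(w_T(B)-C\log(e+\ell(B))\big)\le C\,\|[b,T]\|_{H\to L^1}.$$

*Proof.* Let $x_0$ be the centre of $B$. Write $\ell=\ell(B)$, $\omega=\mathrm{MO}(b,B)$, $\phi=\phi_B$, $a=a_B$ and $K_0=K(\cdot,x_0)$. We may assume $b_B=0$.

Let $J\ge1$ be the least integer with $A^{J\delta}\ge\ell$, and put $\Omega=X\setminus B_J$. By (K1) and weak type $(1,1)$, the kernel representation on $\Omega$ extends to all $f\in L^1(B)$. By (K2), the function $E_f=Tf-K_0\int f$ satisfies
$$\|E_f\|_{L^1(\Omega)}\lesssim\ell^{-1}\|f\|_1.\tag{12}$$
On $\Omega$ we have
$$F_1:=[b,T]a=bE_a-\tfrac\omega2K_0-E_{ba},\qquad F_0:=[b,T]\phi=b\,(K_0+E_\phi)-E_{b\phi}.$$

At a point where $|K_0|\ge\ell|E_a|+|E_\phi|$, the second identity gives
$$|bE_a|\le\ell^{-1}|b|\,|K_0+E_\phi|\le\ell^{-1}(|F_0|+|E_{b\phi}|).$$
Insert this into the first identity. At all other points use $|K_0|<\ell|E_a|+|E_\phi|$ directly. Thus, almost everywhere on $\Omega$,
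$$\tfrac\omega2|K_0|\le|F_1|+\ell^{-1}|F_0|+|E_{ba}|+|E_{b\phi}|+\omega\,(\ell|E_a|+|E_\phi|).$$

We have $\|a\|_H\le1$, $\|\phi\|_H\lesssim\ell$ and $\|ba\|_1\le\|b\phi\|_1=\omega$. Integrating and using (12),
$$\omega\int_\Omega|K_0|\lesssim\|[b,T]\|_{H\to L^1}+\omega.$$
Boundedness on $L^q$ and (K1) give $\|T\phi\|_{L^1(U_j)}\lesssim1$ for each $j$. With (12), this yields $w_T(B)\le\int_\Omega|K_0|+CJ$. Since $J\lesssim\log(e+\ell)$, the proposition follows. ∎

**Lemma 10.** *Let $X$ be a length space and $0<\varepsilon\le1$. If $\mathrm{MO}(b,B(z,t))\le\Lambda$ whenever $t\le\varepsilon\rho(z)$, then $\|b\|_{(k_0+1)}\le C_\varepsilon\Lambda$.*

*Proof.* Let $P=B(x,R)$ with $R>\varepsilon\rho(x)$, and put
$$t=\frac{\varepsilon}{2c_0}\rho(x)(1+R/\rho(x))^{-k_0}<R.$$
By (2), $2t\le\varepsilon\rho(z)$ for all $z\in P$.

Each $z\in P$ is joined to $x$ by a curve of length less than $R$, and this curve stays in $P$. Choose $O(R/t)$ points $z_i$ along it with $d(z_i,z_{i+1})\le t$. Both $B(z_i,t)$ and $B(z_{i+1},t)$ lie in $B(z_i,2t)$, so the means of $b$ over them differ by $O(\Lambda)$. Hence $|b_{B(z,t)}-b_{B(x,t)}|\lesssim\Lambda R/t$.

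Cover $P$ by the balls $B(z,t)$ centred on a maximal $t$-separated subset of $P$. Their measures sum to $O(\mu(P))$. Therefore
$$\mathrm{MO}(b,P)\lesssim\Lambda R/t\le C_\varepsilon\Lambda(1+R/\rho(x))^{k_0+1}.\qquad∎$$

**End of the proof of Theorem B.** A connected doubling metric space is reverse doubling up to its diameter [BB, Chapter 3]. If $X$ is bounded, so is $\rho$, by (4). Hence in all cases $\ell(B)\simeq\log(e+\rho(x)/r)$.

Sum Proposition 9 over $T_1,\dots,T_n$ and use non-degeneracy. For a small fixed $\varepsilon$ and all $r\le\varepsilon\rho(x)$, the number $\ell(B)$ is large enough to absorb the logarithmic error. Thus $\mathrm{MO}(b,B)\lesssim\sum_i\|[b,T_i]\|_{H\to L^1}$ for these balls. Lemma 10 gives
$$\|b\|_{(k_0+1)}\lesssim\min\Big\{\sum_i\|[b,T_i]\|_{H\to L^1},\ [b]_\ell\Big\}.$$
So each of the four quantities in (3) dominates $\|b\|_{(k_0+1)}$. If one side of an equivalence in (3) is finite, we may apply the version for arbitrary $X$ with $\theta=k_0+1$ and drop the added term.

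Finally, $\|b\|_{\mathrm{BMO}^{\log}_{\rho,\theta}}\simeq\|b\|_{(\theta)}+[b]_\ell\simeq[b]_\ell$ for $\theta\ge k_0+1$. ∎

## 5. Proof of Theorem C

Put $\psi(u)=\min\{1,(2-u)_+\}$. By (1),
$$|\psi(d(x,y)/t)-\psi(d(x,z)/t)|\lesssim(d(y,z)/t)^\eta.\tag{13}$$

**(b)⇒(a).** This is part 3 of Theorem A.

**(a)⇒(b).** Modulo constants, the symbols in (a) form a Banach space. Theorem A and the uniform boundedness principle give $[b]_{W_T}\lesssim\|b\|_{(\theta)}+[b]_\ell$.

Fix a local ball $B=B(x,r)$. Since $W_T\lesssim\ell^2$, we may assume its chain has $N\ge3$. Take $b=\ell(B)^{-1}\psi(d(x,\cdot)/r)$. If a local ball $P=B(z,t)$ meets $2B$, then (4), doubling and (13) give
$$\ell(P)\lesssim\ell(B)+\log^+(r/t),\qquad\mathrm{MO}(b,P)\lesssim\ell(B)^{-1}\min\{1,t/r\}^\eta.$$
Hence $\|b\|_{(\theta)}+[b]_\ell\lesssim1$.

Now $b=1/\ell(B)$ on $Q_0$ and $b=0$ on $Y_2$, so $\mathrm{MO}(b,Q_2)\gtrsim1/\ell(B)$. Thus $W_T(Q_2)\lesssim\ell(B)$. The chain of $Q_2$ is $Q_2,\dots,Q_N$, and $|g_0-g_2|\lesssim1$. So (9) gives $W_T(B)\lesssim\ell(B)$.

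**(b)⇒(c).** Consider the measure $d\nu(y)=d\mu(y)/v(x,r'+d(x,y))$ on $B(x,\rho(x))$. Summing over the sets $Y_k$ in the chain of $B'$ shows that its mass is comparable to $\ell(B')$. Therefore
$$\ell(B')|g_B-g_{B'}|\lesssim\int(|g-g_B|+|g-g_{B'}|)\,d\nu\le W_T(B)+W_T(B')\lesssim\ell(B').$$

**(c)⇒(b).** Group the balls $Q_i$ according to the dyadic size of $\ell(Q_i)$. Within a group the $g_i$ differ by $O(1)$, by (c). Consecutive groups are linked by $|g_i-g_{i+1}|\lesssim1$. Hence
$$|g_0-g_k|\lesssim1+\log\frac{N+1}{N+1-k}.$$
The sum over $k$ is $O(N+1)$, and (9) gives (b).

For the last assertion, estimate $\sum_k|h_{Q_0}-h_{Q_k}|$ separately for the two summands $h$ of $g$. For bounded $h$ it is $O(N+1)$. For $h\in\mathrm{BMO}^{\log}_\rho$ it is at most
$$\sum_{k<N}(N-k)|h_{Q_k}-h_{Q_{k+1}}|\lesssim N[h]_\ell.\qquad∎$$

**Remark.** Truncating the kernel at scale $\rho$ does not make (c) automatic. On $\mathbb R$, with $\rho\equiv1$, take $K(x,y)=\chi(x-y)(x^2+y^2)^{-1/2}$, where $\chi$ is an even smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. This is a standard kernel, and the operator is bounded on $L^s$ by Hilbert's inequality. Here $g(y)=2\log^+(1/|y|)+O(1)$, so (c) fails. The $H^1_\rho$ bounds stated for truncated operators in [BDK, §4.3] therefore need a hypothesis on $T^*1$.

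## 6. Proof of Theorem D

Here
$$\rho(x)=\sup\Big\{r:\ r^{2-D}\int_{B(x,r)}V\le1\Big\},$$
and $\mathbb G$ is a length space in its Carnot–Carathéodory metric. We use the following known facts, collected in [BDK, §4.1]: $\rho$ is admissible, $H^1_L=H^1_\rho$, and $R_j$ is a CZ operator with $R_j^*1=0$. For $\mathbb R^D$ see also [Sh, DZ, BHS].

Thus $W_{R_j}=\ell$. By Theorem B, it remains to show that the single operator $R_j$ is non-degenerate. Fix a local ball $B=B(x_0,r)$ and write $\rho_0=\rho(x_0)$.

**A lower bound for $L^{-1/2}\phi_B$.** Let $p_t$ and $h_t$ be the heat kernels of $L$ and of the sub-Laplacian. Then $0\le p_t\le h_t$, and $h_t$ has two-sided Gaussian bounds [VSC].

The measure $V\,dx$ is doubling, and $V\in\mathrm{RH}_q$ for some $q>D/2$. Put $\gamma=2-D/q>0$. The Gaussian bound, doubling and the reverse Hölder inequality give
$$\int h_t(x,z)V(z)\,dz\lesssim V_{B(x,\sqrt t)}\lesssim t^{-1}(\sqrt t/\rho(x))^\gamma\qquad(\sqrt t\le\rho(x)).$$
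Let $x,y\in B(x_0,\rho_0)$ and $\sqrt t\le\varepsilon\rho_0$, with $\varepsilon$ small. Splitting Duhamel's formula at $t/2$, as usual, yields
$$h_t(x,y)-p_t(x,y)\le\int_0^t\!\!\int h_{t-\tau}(x,z)V(z)h_\tau(z,y)\,dz\,d\tau\lesssim\varepsilon^\gamma t^{-D/2}.$$
For a small fixed $\varepsilon$ we get $p_t(x,y)\gtrsim t^{-D/2}$ whenever also $d(x,y)\le\sqrt t$.

Put
$$u=L^{-1/2}\phi_B=\pi^{-1/2}\int_0^\infty e^{-tL}\phi_B\,\frac{dt}{\sqrt t}.$$
Keeping only the range $2d(x,x_0)\le\sqrt t\le4d(x,x_0)$ gives
$$u(x)\gtrsim d(x,x_0)^{1-D}\qquad\text{for }r\le d(x,x_0)\le\varepsilon\rho_0/4.$$
Also $u\to0$ at infinity, since $p_t\le h_t$.

**Integration along $X_j$.** Let $Z$ be the subgroup on which the $X_j$-coordinate vanishes. It has homogeneous dimension $D-1$. The map $(z,\tau)\mapsto x_0z\exp(\tau X_j)$ carries $dz\,d\tau$ to Haar measure and $\partial_\tau$ to $X_j$.

Since $X_ju=R_j\phi_B\in L^1$, the function $u$ is absolutely continuous on almost every such line. Therefore
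$$\|R_j\phi_B\|_1\ge\int_Z\operatorname*{ess\,sup}_\tau u(x_0z\exp(\tau X_j))\,dz\gtrsim\int_{\{z\in Z:\ r<|z|<\varepsilon\rho_0/4\}}|z|^{1-D}dz\simeq\log^+\frac{\varepsilon\rho_0}{4r}.$$
This is non-degeneracy. ∎

The result is the same if the commutator is initially defined only on $C_c^\infty$. To see this, mollify $f\in L_c^\infty$ and pass to the limit using weak type $(1,1)$.

## 7. Proof of Theorem E

The space $X$ is convex, hence a length space. We use two facts from [BDK, §4.2]. First, $T$ is a CZ operator. Second, the heat kernel of $L_\alpha$ satisfies, for all $M$,
$$|\partial_{x_j}p_t(x,y)|\le\frac{C_M\,e^{-|x-y|^2/(Ct)}}{\sqrt t\,v(x,\sqrt t)}\Big(1+\frac{\sqrt t}{\rho(y)}\Big)^{-M}.\tag{14}$$

**Step 1: reduction to the Bessel kernel.** Put $\nu_i=(\alpha_i-1)/2$, $\tau=\frac12\tanh2t$ and $y'=y/\cosh2t$. Mehler's formula can be written as
$$p_t(x,y)=m_t(y)\prod_iG^i_\tau(x_i,y_i'),\qquad m_t(y)=(\cosh2t)^{-\sum_i(\nu_i+1)}e^{-\tau|y|^2},$$
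where
$$G^i_\tau(\xi,\zeta)=\frac{(\xi\zeta)^{-\nu_i}}{2\tau}I_{\nu_i}\Big(\frac{\xi\zeta}{2\tau}\Big)e^{-\frac{\xi^2+\zeta^2}{4\tau}}\simeq\frac{e^{-(\xi-\zeta)^2/(4\tau)}}{\sqrt\tau\,(\tau+\xi\zeta)^{\alpha_i/2}}.\tag{15}$$
This is the Bessel heat kernel. It is a probability density with respect to $\xi^{\alpha_i}d\xi$.

Write $G=G^j$, and for $c\ge0$ define
$$J_c(t,y)=-\int_{\{x_j>c\}}\partial_{x_j}p_t(x,y)\,d\mu(x)=-m_t(y)\int_c^\infty\partial_\xi G_\tau(\xi,y_j')\,\xi^{\alpha_j}d\xi.$$
By (14),
$$\int_{\rho(y)^2}^\infty|J_c(t,y)|\,t^{-1/2}dt\lesssim1.\tag{16}$$
For $t\le\rho(y)^2$, both $m_t(y)$ and $\tau/t$ are comparable to $1$ and equal to $1+O(t/\rho(y)^2)$. In that range we also have $y_j'\simeq y_j$ and $|y_j-y_j'|\lesssim\sqrt t$.

**Step 2: computation of $T^*1$.** By scaling, $J_0=m_t\,\tau^{-1/2}\Phi(y_j'/\sqrt\tau)$, where
$$\Phi(z)=-\int_0^\infty\partial_\xi G_1(\xi,z)\,\xi^{\alpha_j}d\xi.$$
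Integrating the power series of $I_{\nu_j}$ term by term gives, with $(\cdot)_k$ the rising factorial,
$$\Phi(z)=\gamma\,e^{-z^2/4}\sum_{k\ge0}\frac{(\alpha_j/2)_k}{((\alpha_j+1)/2)_k}\frac{(z^2/4)^k}{k!},\qquad\gamma=\frac{\Gamma(1+\alpha_j/2)}{\Gamma((1+\alpha_j)/2)}>0.$$
Thus $\Phi(z)=\gamma+O(z^2)$ for bounded $z$. The quotient of rising factorials is $O((k+1)^{-1/2})$. The Cauchy–Schwarz inequality for the Poisson weights therefore gives $|\Phi(z)|\lesssim1/z$.

It follows that $|J_0|\lesssim1/y_j$ for $t\le\min\{y_j,\rho(y)\}^2$, while
$$\sqrt t\,J_0=\gamma+O\big(y_j^2/t+t/\rho(y)^2\big)\qquad\text{for }y_j^2\le t\le\rho(y)^2.$$
Together with (16), this gives
$$g(y)=-\frac1{\sqrt\pi}\int_0^\infty J_0(t,y)\frac{dt}{\sqrt t}=-\frac{2\gamma}{\sqrt\pi}\log^+\frac{\rho(y)}{y_j}+O(1).\tag{17}$$

To justify the first equality, let $T_\varepsilon=\pi^{-1/2}\int_\varepsilon^\infty\partial_je^{-tL_\alpha}t^{-1/2}dt$. For $f\in L_c^\infty$, $T_\varepsilon f\to Tf$ in $L^2$ by the spectral theorem. By (14) the convergence also holds in $L^1$. Now apply Fubini's theorem and dominated convergence; the estimates above show that $\int_0^\infty|J_0|t^{-1/2}dt$ is locally integrable in $y$.

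**Step 3: the weight.** Let $B=B(x,r)$ be local, with chain $(Q_k)$. On $Q_k$ we have $\rho(y)\simeq\rho(x)$ and $y_j\le x_j+r_k$. The mean of $\log((x_j+r_k)/y_j)$ over $Q_k$ is bounded, because $\alpha_j>-1$. So (17) gives
$$g_k=-\frac{2\gamma}{\sqrt\pi}\log^+\frac{\rho(x)}{x_j+r_k}+O(1),\qquad|g_0-g_k|=\frac{2\gamma}{\sqrt\pi}\log^+\frac{r_k}{x_j+r}+O(1).$$
By reverse doubling, $r_{k+1}\lesssim r_k$. Also $r_{k+1}\ge2r_k$, except possibly at the last step. Summing in (9) yields
$$W_T(B)\simeq\log\Big(e+\frac{\rho(x)}r\Big)+\log^2\Big(e+\frac{\rho(x)}{x_j+r}\Big).$$

**Step 4: non-degeneracy.** Let $B=B(y,r)$ be local and put $c=y_j+2r$. The set $\{x_j>c\}$ misses $2B$, so (K2) gives
$$w_T(B)+C\ge-\int_{\{x_j>c\}}K(x,y)\,d\mu(x)=\frac1{\sqrt\pi}\int_0^\infty J_c(t,y)\frac{dt}{\sqrt t}.$$

For bounded $\xi$ and $z$, the power series gives $|\partial_\xi G_1(\xi,z)|\lesssim\xi$. Comparing $J_c$ with $J_0$, we obtain
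$$\sqrt t\,J_c=\gamma+O\big(c/\sqrt t+t/\rho(y)^2\big)\qquad\text{for }c^2\le t\le\rho(y)^2.$$

For $t\le\min\{c,\rho(y)\}^2$, integration by parts gives
$$J_c=m_t(y)\,c^{\alpha_j}G_\tau(c,y_j')+O(1/c).$$
The first term is nonnegative. If also $t\ge r^2$, then $|c-y_j'|\lesssim\sqrt t$ and $\tau+cy_j'\simeq c^2$. By (15), the first term is then $\gtrsim t^{-1/2}$.

All the error terms have bounded integrals against $t^{-1/2}dt$ over their ranges. With (16) we conclude that $1+w_T(B)\gtrsim\log(e+\rho(y)/r)$. Theorem B now gives both norm equivalences.

**Step 5: the example.** Let $b(x)=\log\log(e+1/|x|)$. Given $B(x,r)$, put $R=|x|+r$. For $y\in B(x,r)$,
$$0\le b(y)-\log\log(e+1/R)\le\frac{\log(R/|y|)}{\log(e+1/R)}.$$
The numerator has mean $O(r/R)$ over the ball. Since $R\log(e+1/R)$ increases with $R$, we get $\mathrm{MO}(b,B(x,r))\lesssim1/\log(e+1/r)$. Thus $[b]_\ell<\infty$.

Fix a unit vector $\mathbf e\in X$ and consider the nested local balls $P_k=B(2^{-k}\mathbf e,2^{1-k})$, $k\ge4$. They satisfy $W_T(P_k)\simeq k^2$. If $[b]_{W_T}$ were finite, then $|b_{P_{k+1}}-b_{P_k}|\lesssim k^{-2}$. This contradicts $b_{P_k}\to\infty$. ∎

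## 8. Sublinear operators and the role of $\ell$

The class $\mathcal K_{\rho,\theta,q}$ of [BDK] consists of the sublinear operators $S$ that are bounded on $L^q$ and from $H$ to $L^1$, and satisfy
$$\|(b-b_B)Sa\|_1\lesssim\|b\|_{(\theta)}$$
for all $b\in\mathrm{BMO}_{\rho,\theta}$ and all $q$-atoms $a$ on $B$. As in [K15] and in the proofs of [BDK], the commutator is $[b,S]f(x)=S((b(x)-b)f)(x)$.

**Theorem F.** *Let $\theta\ge0$, $1<q\le\infty$ and $b\in\mathrm{BMO}_{\rho,\theta}$. Then $[b,S]:H\to L^1$ is bounded for all $S\in\mathcal K_{\rho,\theta,q}$ if and only if $[b]_\ell<\infty$.*

*Proof.* **Sufficiency.** Suppose $\|b\|_{(\theta)}+[b]_\ell\le1$. For an $\infty$-atom $a$ on $B$, (11) and Lemma 3 give $\|(b-b_B)a\|_H\lesssim1$. Hence $\|[b,S]a\|_1\lesssim1$.

Suppose first that $b$ is bounded. The remainders $f_m$ of an atomic series for $f$ satisfy $f_m\to0$ and $bf_m\to0$ in $H$. Hence $\|[b,S]f\|_1\lesssim\|f\|_H$, with a constant independent of $\|b\|_\infty$.

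In general, apply this to the truncations $b^{(n)}$, whose mean oscillations are at most twice those of $b$. For $f\in L_c^\infty$,
$$|[b,S]f|\le|[b^{(n)},S]f|+|b-b^{(n)}|\,|Sf|+|S((b-b^{(n)})f)|.$$
By Lemmas 1 and 5, $(b-b^{(n)})f\to0$ in $H$. Fatou's lemma along a subsequence gives the bound for $b$.

**Necessity.** Take
$$Sf(x)=\sup_{0<t<\rho(x)}\frac1{v(x,t)}\Big|\int\psi(d(x,y)/t)f(y)\,d\mu(y)\Big|.$$
This operator is dominated by the Hardy–Littlewood maximal operator. Let $a$ be an atom on $B=B(x_0,r)$. By (4), $Sa$ vanishes outside $B(x_0,C\rho(x_0))$.

On $U_j$, $j\ge1$, only $t\gtrsim A^jr$ contribute. Cancellation and (13) give $Sa\lesssim A^{-j\eta}/\mu(B_j)$ there. For critical $B$ the same bound holds because only boundedly many $j$ occur. Thus $S$ satisfies (8) with $\delta=\eta$, and hence (11). Since $S(\sum c_ia_i)\le\sum|c_i|Sa_i$, we conclude that $S\in\mathcal K_{\rho,\theta,q}$ for every $\theta$.

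Taking $t=Ar_k$ shows that $S\phi_B\gtrsim1/\mu(Q_k)$ on $Y_k$ for all but boundedly many $k$. So $1+\|S\phi_B\|_1\gtrsim\ell(B)$. With $a=a_B$ and $a'$ as in Lemma 8, sublinearity gives
$$\tfrac12\mathrm{MO}(b,B)\,S\phi_B\le[b,S]a+|b-b_B|\,Sa+Sa'.$$
Integrating yields $[b]_\ell\lesssim\|b\|_{(\theta)}+\|[b,S]\|_{H\to L^1}$. ∎

**Example.** Let $X=\{-1,1\}^{\mathbb N}$ carry the uniform product measure, and let $\rho\equiv1$. Put $d(x,y)=2^{-2^n}$, where $n$ is the first index at which $x$ and $y$ differ. This is a doubling metric measure space whose balls are cylinders.

Let $b(x)=\sum_n2^{-n/2}x_n$. On a ball of radius $r=2^{-2^n}$,
$$\mathrm{MO}(b,B)\simeq2^{-n/2},\qquad\ell(B)\simeq n,\qquad\log(e+1/r)\simeq2^n.$$
So $b$ is bounded and $[b]_\ell<\infty$, but $b$ lies in no $\mathrm{BMO}^{\log}_{\rho,\theta}$. By Theorem F, the necessity of the $\log(e+\rho/r)$ condition in [BDK, Theorem 1.2] requires an additional assumption such as reverse doubling. With the weight $\ell$, no such assumption is needed.
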